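\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{athm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Strong minimality by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bray and S\'eguin have characterized, in five different ways, the group actions on
a unital C*-algebra that leave no nontrivial closed left ideal invariant. We give a
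short elementary proof of their theorem. If no finite sum of translates of a
positive element dominates the unit, then by compactness some state vanishes on its
whole orbit, and the set of such states violates all of the conditions at once. No
injective envelopes are needed. We also give short proofs of their theorems on
C*-irreducible inclusions, crossed products, tensor products, and subhomogeneous
C*-algebras.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A group acts minimally on a compact space precisely when each nonempty open set has
finitely many translates that cover the space. The reason is compactness: if no
finite family of translates is a cover, then some point escapes them all, and the
points that do so form a closed invariant set. The purpose of this paper is to show
that this classical argument, with states in place of points, also accounts for the
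known characterizations of minimality for one-sided ideals in C*-algebras.
\medskip

A C*-dynamical system $(\A,G)$ is called \emph{minimal} when $0$ and $\A$ are its
only invariant closed two-sided ideals, and \emph{strongly minimal} when they are
its only invariant closed left ideals. The second property goes back to Laison and
Laison \cite{ll75}, and was developed by Avitzour \cite{avitzour84} and by Longo
and Peligrad \cite{lp84}. For amenable groups, these authors related it to the
faithfulness of invariant states. Bray and S\'eguin \cite{bs26} recently gave the
property its present name and established the following theorem for all discrete
groups. The terminology is recalled in Section \ref{prelim}.

\begin{athm}[Bray--S\'eguin]\label{main}
For an action of a discrete group $G$ on a unital C*-algebra $\A$, these conditions
are equivalent:
\begin{enumerate}
\item $(\A,G)$ is strongly minimal.
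\item $(\B,G)$ is minimal for each invariant unital C*-subalgebra $\B\subseteq\A$.
\item All equivariant unital completely positive maps $\A\to C(\partial_FG)$ are
faithful.
\item For each nonzero $x\in\A_+$ there are $s_1,\dots,s_n\in G$, not necessarily
distinct, with $\sum_js_jx\geq1$.
\item For each nonzero open projection $e\in\A^{**}$ there are $s_1,\dots,s_n\in G$
with $\bigvee_js_je=1$.
\item Each pure state $\psi$ of $\A$ has a faithful Poisson map
$\Po_\psi:\A\to\ell^\infty(G)$.
\end{enumerate}
\end{athm}

The only earlier proof that we know is the one in \cite[Section 3]{bs26}, which
passes through nine intermediate statements. It uses the $G$-injectivity of
$C(\partial_FG)$, a theorem of Kalantar and Kennedy \cite{kk17}, both to construct
boundary maps and to pass to subalgebras. It also uses the duality between closed
left ideals, closed faces and open projections, a lemma on multiplicative domains
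for (2), and an operator inequality for (4).
\medskip

We organize the proof around (4) instead. That condition gives each of the others
in a line or two. When it fails for an element $x$, the set $K_x$ of states
vanishing on the orbit of $x$ is nonempty, and a counterexample to each of the
other conditions can be read off from $K_x$. Besides this compactness step, the
argument needs one lemma: the classical fact that a compact convex $G$-space
contains a boundary. This is used only for (3), where it takes the place of
injectivity, and we include its short proof.
\medskip

The other four theorems in the introduction of \cite{bs26} can then be proved
quickly. We state them with their original numbering. All algebras are unital and
all tensor products are minimal. Following R\o rdam \cite{rordam23}, a unital
inclusion is \emph{C*-irreducible} if all of its intermediate C*-algebras are
simple.

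\begin{athm}[Bray--S\'eguin]\label{irreducible}
Let $\B\subseteq\A$ be a unital inclusion, and let $G$ be any group of unitaries
whose closed linear span is $\B$. The inclusion is C*-irreducible exactly when the
conjugation action of $G$ on $\A$ is strongly minimal.
\end{athm}

\begin{athm}[Bray--S\'eguin]\label{crossed}
Given $(\A,G)$, let $\D$ be either $\A\rtimes_\lambda G$ with the conjugation
action or $\A\otimes C_\lambda^*(G)$ with the diagonal action. Then $(\D,G)$ is
strongly minimal exactly when $(\A,G)$ is strongly minimal and $C_\lambda^*(G)$ is
simple.
\end{athm}

\begin{athm}[Bray--S\'eguin]\label{tensor}
For $\A$ of type I, the product system $(\A\otimes\B,G\times H)$ is strongly
minimal exactly when both $(\A,G)$ and $(\B,H)$ are.
\end{athm}

\begin{athm}[Bray--S\'eguin]\label{subhomogeneous}
For subhomogeneous $\A$, the system $(\A,G)$ is strongly minimal exactly when $\A$
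is homogeneous, $G$ acts minimally on the spectrum $\widehat\A$, and $0$ and $1$
are the only invariant projections in $\A$.
\end{athm}

Section \ref{prelim} contains the definitions and the lemma on boundaries, and
Section \ref{strong} proves Theorem \ref{main}. Nothing after that point is needed
for the main theorem. Sections \ref{irr-section}, \ref{product-section} and
\ref{sub-section} treat inclusions, products and subhomogeneous algebras,
respectively. No result of \cite{bs26} is assumed.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Throughout, $\A$ is a nonzero unital C*-algebra on which a discrete group $G$ acts
by automorphisms $a\mapsto sa$. The state space $S(\A)$ carries the weak-*
topology and the action $(s\varphi)(a)=\varphi(s^{-1}a)$. A positive map is
\emph{faithful} if it annihilates no nonzero positive element. The \emph{Poisson
map} of a state $\psi$ is given by $\Po_\psi(a)(s)=\psi(s^{-1}a)$; it is unital,
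positive and equivariant.
\medskip

We regard $\A^{**}$ as the von Neumann algebra generated by $\A$ in its universal
representation, where every state is a vector state, and we extend the action
normally. A projection in $\A^{**}$ is \emph{open} if it is the supremum of an
increasing net in $\A_+$ \cite{akemann69}. (For the standard equivalence with the
definition by lower semicontinuity, see \cite[Proposition 3.11.9]{pedersen18}.) A
nonzero open projection therefore dominates a nonzero element of $\A_+$. The range
projection of a nonzero $x\in\A_+$ is open, being the supremum of the sequence
$(x/\|x\|)^{1/m}$.

\subsection{Boundaries}

A \emph{boundary} is a minimal compact Hausdorff $G$-space on which the orbit
closure of each Radon probability measure contains a point mass. The
\emph{Furstenberg boundary} $\partial_FG$ is the universal one: it has a continuous
equivariant map onto every boundary. The next lemma and its proof are due to
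Furstenberg and Glasner; see \cite{furstenberg73} and
\cite[Chapter III]{glasner76}.

\begin{lemma}\label{boundary}
If $K\subseteq S(\A)$ is nonempty, closed, convex and invariant, then there is a
continuous equivariant map $\partial_FG\to K$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may take $K$ minimal among such sets. Fix an extreme point
$\psi$ of $K$. Each orbit in $K$ has closed convex hull $K$, so its closure
contains $\psi$ by Milman's converse to the Krein--Milman theorem. In particular,
$X=\overline{G\psi}$ is minimal. If $\mu$ is a probability measure on $X$, the
barycentres of the measures in $\overline{G\mu}$ form a nonempty closed invariant
subset of $K$, so $\psi$ is one of them. Since $\psi$ is extreme, the only
probability measure with barycentre $\psi$ is $\delta_\psi$. Thus
$\delta_\psi\in\overline{G\mu}$. Hence $X$ is a boundary, and $\partial_FG$ maps
onto it.
\end{proof}

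\section{Strong minimality}\label{strong}

This section is devoted to Theorem \ref{main}. The term ``$G$-full'' below comes
from \cite{bs26}, where it is modelled on R\o rdam's relative fullness
\cite{rordam23}. Invariant faces of the state space are a familiar tool in this
subject; see \cite{avitzour84,bs26}.

\begin{defn}
Call $x\in\A_+$ \emph{$G$-full} if some finite sum of translates of $x$, with
repetitions allowed, dominates $1$. For any $x\in\A_+$, put
\[
K_x=\{\varphi\in S(\A):\varphi(sx)=0\text{ for all }s\in G\}.
\]
\end{defn}

The set $K_x$ is closed, convex and invariant. It is a face of $S(\A)$ because the
elements $sx$ are positive.

\begin{lemma}\label{compact}
An element $x\in\A_+$ is $G$-full if and only if $K_x$ is empty.
\end{lemma}

\begin{proof}
If $K_x$ is empty, the open sets $\{\varphi:\varphi(sx)>0\}$ cover the compact
space $S(\A)$. A finite subcover gives a sum $\sum_js_jx$ on which every state is
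strictly positive. This sum dominates $\eps1$ for some $\eps>0$, and we repeat each
term at least $1/\eps$ times. Conversely, no state vanishes on an element that
dominates $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Suppose that (4) holds.} We verify the other conditions.
\smallskip

(1) and (2). Let $\I$ be a nonzero invariant left ideal of an invariant unital
C*-subalgebra $\B\subseteq\A$. It contains a nonzero element $a^*a$, and hence a
sum of translates $y\geq1$. As $y$ is invertible in $\B$, we get $\I=\B$.
\smallskip

(3) and (6). An equivariant unital positive map that annihilates $x\in\A_+$
annihilates every sum of translates of $x$. No such sum can then dominate $1$, so
$x=0$.
\smallskip

(5). Choose a nonzero $x\in\A_+$ with $x\leq e$, and then $s_1,\dots,s_n$ with
$\sum_js_jx\geq1$. Since $\sum_js_je\geq1$, the projections $s_je$ have no common
nonzero null vector. That is, $\bigvee_js_je=1$.
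\medskip

\emph{Suppose that (4) fails.} Fix a nonzero $x\in\A_+$ that is not $G$-full. By
Lemma \ref{compact}, $K_x$ is nonempty. We show that each of the other conditions
fails.
\smallskip

(1) and (2). The set
\[
\I=\{a\in\A:\varphi(a^*a)=0\text{ for all }\varphi\in K_x\}
\]
is a closed left ideal, and it is invariant because $K_x$ is. It contains $x^{1/2}$
but not $1$, so (1) fails. The invariant C*-subalgebra $\J=\I\cap\I^*$ also
contains $x^{1/2}$ but not $1$. It is therefore a nontrivial invariant closed
two-sided ideal of $\C1+\J$, so (2) fails.
\smallskip

(3). Take $b:\partial_FG\to K_x$ from Lemma \ref{boundary}, and define
$\Phi:\A\to C(\partial_FG)$ by $\Phi(a)(\eta)=b(\eta)(a)$. This map is equivariant,
unital and positive, hence completely positive because its codomain is commutative.
It annihilates $x$.
\smallskip

(5). Let $e$ be the range projection of $x$, which is nonzero and open. A unit
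vector representing a state in $K_x$ is annihilated by every $sx$, hence by every
range projection $se$, hence by every join of these projections. No such join
equals $1$.
\smallskip

(6). By the Krein--Milman theorem, $K_x$ has an extreme point $\psi$. This state is
pure because $K_x$ is a face, and $\Po_\psi(x)=0$.
\end{proof}

The easy steps from (4) to (3) and (5) also occur in \cite[Section 3]{bs26}. The
saving comes from Lemma \ref{compact} and from comparing every condition directly
with (4).

\begin{remark}\label{consequences}
Let $(\A,G)$ be strongly minimal. We record three known consequences for later use.
First, each invariant unital C*-subalgebra inherits (4), and so is strongly minimal
(cf.\ \cite[Proposition 4.2]{avitzour84}). Second, $\A$ has no nontrivial invariant
left ideals, closed or not, since closedness played no part in deducing (1) from
(4). Third, all invariant elements are scalar: if $a=a^*$ is invariant with least
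spectral value $t$, then $a-t1$ is positive and not $G$-full, so it is zero.
\end{remark}

\section{C*-irreducibility}\label{irr-section}

In \cite{bs26}, Theorem \ref{irreducible} is derived from R\o rdam's description of
C*-irreducibility by relative fullness \cite[Lemma 3.5 and
Proposition 3.7]{rordam23}. The algebra $\I\cap\I^*$ used above gives a direct
argument.

\begin{proof}[Proof of Theorem \ref{irreducible}]
Intermediate C*-algebras and their ideals are invariant under conjugation by $G$.
If the action is strongly minimal, these algebras are therefore simple by Theorem
\ref{main}(2).

Conversely, let the inclusion be C*-irreducible and let $\I$ be a proper invariant
closed left ideal of $\A$. For $a\in\I$ and $u\in G$ we have $au=u(u^*au)\in\I$, so
$\I\B\subseteq\I$. Consequently $\J=\I\cap\I^*$ is a $\B$-bimodule, and is a closed
ideal of the intermediate C*-algebra $\overline{\B+\J}$. As $1\notin\J$, we have
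$\J=0$. Since $a^*a\in\J$ for all $a\in\I$, also $\I=0$.
\end{proof}

\section{Crossed products and tensor products}\label{product-section}

We begin with Theorem \ref{crossed}, whose crossed product case reformulates
\cite[Theorem 5.12]{rordam23}; see also \cite{ak20}. We use the theorem that $G$
acts freely on $\partial_FG$ whenever $C_\lambda^*(G)$ is simple (\cite{kk17},
\cite[Theorem 3.1]{bkko17}). The computation with a point mass is the standard one
of \cite{haagerup16,kennedy20,bk18}, and appears in \cite[Lemma 5.1]{bs26} as well.
Carrying it out in $K_x$ handles both algebras together.

\begin{proof}[Proof of Theorem \ref{crossed}]
Both $\A$ and $C_\lambda^*(G)$ are invariant unital subalgebras of $\D$, and all
ideals of $C_\lambda^*(G)$ are invariant. The forward implication thus follows from
Remark \ref{consequences}.

For the converse, embed $\D$ equivariantly in
$\D'=(\A\otimes C(\partial_FG))\rtimes_\lambda G$ or in
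$\D'=\A\otimes(C(\partial_FG)\rtimes_\lambda G)$, according to the case. Suppose
that $x\in\D_+$ is not $G$-full. By Lemma \ref{compact}, the set
$K_x\subseteq S(\D')$ is nonempty. Its restrictions to $C(\partial_FG)$ form a
closed invariant set of probability measures, so some $\varphi\in K_x$ restricts to
a point mass $\delta_\eta$. By the Cauchy--Schwarz inequality,
$\varphi(fd)=\varphi(df)=f(\eta)\varphi(d)$ for $f\in C(\partial_FG)$ and
$d\in\D'$. Given $s\neq1$, freeness provides $f$ with $f(\eta)=1$ and
$f(s^{-1}\eta)=0$, and then
\[
\varphi(a\lambda_s)=\varphi(a\lambda_sf)=\varphi((sf)a\lambda_s)=0\qquad(a\in\A).
\]
Hence $\varphi=\varphi\circ E$ on $\D$, where $E:\D\to\A$ is the canonical
expectation, which is faithful and equivariant. So $\varphi$ vanishes on the orbit
of $E(x)$. Theorem \ref{main}(4) for $\A$ gives $E(x)=0$, whence $x=0$.
\end{proof}

For the remaining two theorems we need some standard facts about the spectrum
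\cite[Chapter 3]{dixmier77}. The space $\widehat\A$ is compact, though possibly not
Hausdorff, and $G$ acts on it by $(s\pi)(a)=\pi(s^{-1}a)$. Its open sets correspond
to closed ideals, so this action is minimal exactly when $(\A,G)$ is. For
$a\in\A_+$, the function $\pi\mapsto\Tr\pi(a)$ is lower semicontinuous
\cite[Proposition 3.5.9]{dixmier77}. The next observation is essentially
\cite[Corollary 6.4]{bs26}.

\begin{lemma}\label{homogeneous}
If $\A$ is of type I and $(\A,G)$ is minimal, then $\A$ is homogeneous: all of its
irreducible representations have the same finite dimension.
\end{lemma}

\begin{proof}
A simple quotient of $\A$ is unital and of type I, hence a matrix algebra. So the
least dimension $n$ of an irreducible representation is finite. The set
$\{\pi:\Tr\pi(1)\leq n\}$ is nonempty, closed and invariant, and thus equals
$\widehat\A$.
\end{proof}

With this lemma, the analysis of open projections in \cite[Section 5]{bs26} can be
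replaced by the usual description of the submodules of a semisimple module.

\begin{proof}[Proof of Theorem \ref{tensor}]
Strong minimality passes to $\A\otimes1$ and $1\otimes\B$ by Remark
\ref{consequences}. Conversely, suppose that both systems are strongly minimal. Let
$\omega$ be a pure state of $\A\otimes\B$ that vanishes on the orbit of a positive
element $x$. By Theorem \ref{main}(6), it suffices to show that $x=0$.

By the Cauchy--Schwarz inequality, $\omega$ vanishes on the left ideal $\I$
generated by the orbit of $x$. The GNS representation of $\omega$ restricts to a
factor representation of $\A$, which is a multiple of an irreducible representation
$\rho$ because $\A$ is of type I. By Lemma \ref{homogeneous}, $\rho(\A)=M_n$ for
some $n$. Thus $\omega$ factors through $\rho\otimes\id$, and
$L=(\rho\otimes\id)(\I)$ is a proper $H$-invariant left ideal of $M_n\otimes\B$.

Regard $\B$ as a module over the ring of operators generated by left
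multiplications and the action of $H$. By Remark \ref{consequences}, this module is
simple, and its endomorphisms, which are right multiplications by invariant
elements, are scalar. Now $M_n\otimes\B$ is a finite direct sum of copies of $\B$.
Its submodule $L$ is therefore a sum of images of module maps $\B\to M_n\otimes\B$,
each of the form $b\mapsto w\otimes b$. So $L=W\otimes\B$ for a subspace
$W\subseteq M_n$, which must be a proper left ideal.

Choose a state $\varphi$ of $M_n$ vanishing on $W$. For every $\psi\in S(\B)$, the
state $(\varphi\circ\rho)\otimes\psi$ vanishes on $\I$, so $\varphi\circ\rho$
vanishes on the $G$-orbit of $(\id\otimes\psi)(x)\in\A_+$. Theorem \ref{main}(4)
gives $(\id\otimes\psi)(x)=0$. These slice maps separate the points of the minimal
tensor product, so $x=0$.
\end{proof}

\section{Subhomogeneous C*-algebras}\label{sub-section}

Recall that $\A$ is \emph{subhomogeneous} if the dimensions of its irreducible
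representations have a finite bound. In \cite[Section 6]{bs26}, left ideals are
described by fields of projections, whose continuity is then analysed. Summing
finitely many translates produces the required projection inside $\A$ directly.

\begin{prop}\label{projection}
If $\A$ is subhomogeneous and $G$ acts minimally on $\widehat\A$, then each
invariant left ideal $\I$ equals $\A p$ for an invariant projection $p\in\A$.
\end{prop}

\begin{proof}
Assume $\I\neq0$, and let $k$ be the largest rank of $\pi(x)$ over all
$\pi\in\widehat\A$ and $x\in\I\cap\A_+$. Choose $x\in\I\cap\A_+$ and $\eps>0$ so
that
\[
U=\{\pi\in\widehat\A:\pi(x)\text{ has at least $k$ eigenvalues greater than }\eps\}
\]
is nonempty, eigenvalues being counted with multiplicity. The number of these
eigenvalues is $\sup_m\Tr\pi(f_m(x))$, where $f_m(t)=\min\{1,m(t-\eps)_+\}$. Hence
$U$ is open, and finitely many translates $s_jU$ cover $\widehat\A$.

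Put $y=\sum_js_jx\in\I$. By the min-max principle, each $\pi(y)$ has at least $k$
eigenvalues greater than $\eps$. By the choice of $k$, it has exactly $k$, and all
its other eigenvalues are zero. Thus the spectrum of $y$ misses $(0,\eps)$. The
range projection $p$ of $y$ therefore belongs to $\A y\subseteq\I$, and each
$\pi(p)$ has rank $k$.

For $a\in\I$, the operator $\pi(p+a^*a)$ has rank at most $k$ and kernel
$\ker\pi(p)\cap\ker\pi(a)$. Hence $\ker\pi(p)\subseteq\ker\pi(a)$ for all $\pi$,
that is, $a=ap$. So $\I=\A p$. Finally, $\A(sp)=s\I=\A p$ forces $sp=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subhomogeneous}]
The stated conditions are sufficient by Proposition \ref{projection}. Conversely, a
strongly minimal system is minimal, so the action on $\widehat\A$ is minimal and
$\A$ is homogeneous by Lemma \ref{homogeneous}. Its invariant projections are
trivial by Remark \ref{consequences}.
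\end{proof}

\end{document}
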